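\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\pka}{\partial_{\kappa}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bnd}{bnd}

\begin{document}

\title[Sublinearly Morse boundary of admissible groups]{A short route to the sublinearly Morse boundary of CAT(0) admissible groups}
\author{Claude}
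\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Qing proved that a CAT(0) admissible group is a hierarchically hyperbolic space, and that its $\log^3$-Morse boundary models the Poisson boundary of every finitely supported non-elementary random walk. We give short, independent proofs of the two statements. For the first, we shear the blocks until every gluing is a flip. For the second, we use a pigeonhole argument in the Bass--Serre tree, which also replaces $\log^3$ by $\log$.
\end{abstract}

\maketitle

\section{Introduction}

To a finitely generated group $G$ and a sublinear function $\kappa$, Qing, Rafi and Tiozzo \cite{QRT} attach a metrizable space $\pka G$, the $\kappa$-Morse boundary. It is invariant under quasi-isometries, and it is often large enough to record all the asymptotic behaviour of a random walk. They show this for mapping class groups and relatively hyperbolic groups, and Nguyen and Qing \cite{NQ} show it for CAT(0) admissible groups. This paper gives a simpler proof of the latter result.

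Admissible groups were introduced by Croke and Kleiner \cite{CK02} as an abstraction of graph manifold groups. In the CAT(0) case such a group is modelled on a tree of blocks $H_v\times\R$, with each $H_v$ hyperbolic. Adjacent blocks are glued along a plane, in which their fibres $\{x\}\times\R$ are not parallel.

\medskip
\noindent\textbf{A basic example.}
Suppose that each $H_v$ is a tree and that the gluing planes of $H_v\times\R$ lie over disjoint lines of $H_v$. In each of these planes, the fibres of the neighbouring block have some slope. When all slopes vanish, every gluing exchanges the horizontal and vertical directions, and is called a \emph{flip}. In general, let $f\colon H_v\to\R$ be a continuous function with the given slope on each line, locally constant off the lines. The shear $(x,t)\mapsto(x,t-f(x))$ is bi-Lipschitz and makes all the slopes vanish. We will do the same, up to bounded error, when $H_v$ is not a tree and the lines may cross.

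\begin{introthm}[Nguyen--Qing]\label{thm:A}
Let $G$ be a CAT(0) admissible group.
\begin{enumerate}
\item With any word metric, $G$ is a hierarchically hyperbolic space, of complexity $p=3$.
\item Let $\mu$ be a finitely supported non-elementary probability measure on $G$, and let $\kappa=\log^p$. Almost every sample path of the $\mu$-random walk has a limit in $\pka G$. If $\nu$ is the law of this limit, then $(\pka G,\nu)$ is a model for the Poisson boundary of $(G,\mu)$.
\end{enumerate}
\end{introthm}

For graph manifolds, part (1) is due to Behrstock, Hagen and Sisto \cite{BHS19}. They apply a combination theorem, after Kapovich and Leeb's reduction to flip manifolds \cite{KL98}. No such reduction was available in \cite{NQ}, where each fibre is instead thickened to a quasi-line built from coned-off planes, and the axioms are checked case by case. Hagen, Russell, Sisto and Spriano \cite{HRSS} later proved the stronger statement that every admissible group has an \emph{equivariant} hierarchically hyperbolic structure. They use quasimorphisms to make neighbouring fibres coarsely horizontal, and then apply the theory of combinatorial hierarchically hyperbolic spaces.

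We keep the idea, from \cite{KL98,HRSS}, of changing the height function. Since Theorem~\ref{thm:A} does not ask for equivariance, a single explicit function does this (Lemma~\ref{lem:slopes}), and the Kapovich--Leeb reduction extends in the following form.

\begin{introthm}\label{thm:B}
Every CAT(0) admissible group is quasi-isometric to a flip space, in the sense of Definition~\ref{def:flip}.
\end{introthm}

We do not claim that the flip space carries a geometric group action. Its merit is that the quasi-lines become copies of $\R$, and the projections are given by one recursion and related by one exact identity. With the index set and relations of \cite{NQ}, each axiom then takes a few lines. No finite-index subgroup, combination theorem or combinatorial criterion is needed.

In \cite{NQ}, part (2) is deduced from part (1), following \cite{QRT}, by way of hierarchy paths, the distance formula and logarithmic bounds for random projections. We bypass that argument, and do not reprove its general form for hierarchically hyperbolic spaces. Part (2) is a special case of the next statement.

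\begin{introthm}\label{thm:C}
Let a finitely generated group $G$ act on a simplicial tree $T$ so that, for some $k\ge1$, every segment of $k$ edges has finite pointwise stabilizer. Let $\mu$ be finitely supported and non-elementary, and let $\kappa$ be a concave sublinear function with $\log t=O(\kappa(t))$ as $t\to\infty$. Then almost every sample path converges to a point of $\pka G$, and $\pka G$ with the hitting measure is a model for the Poisson boundary of $(G,\mu)$.
\end{introthm}

The proof rests on the principle that two efficient paths which cross the same long segment of $T$ must come close to each other. Versions of it appear in \cite{DMS,Sis16,DY}. Mathieu and Sisto \cite{MS} combine it with linear progress to bound the deviation of a random walk from quasi-geodesics, and our strategy is modelled on theirs. In a tree the principle is a pigeonhole argument, and it yields tracking, the $\kappa$-Morse property and convergence together.

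\section{Preliminaries}

Sections~\ref{pre:morse} and~\ref{pre:walk} are needed only in Section~\ref{sec:poisson}, and Section~\ref{pre:hhs} only in Section~\ref{sec:hhs}. Basic facts on hyperbolic and CAT(0) spaces are in \cite{BH}.

\subsection{The $\kappa$-Morse boundary}\label{pre:morse}
We follow \cite[Sections 2--4]{QRT}. Let $(\Gamma,d)$ be a Cayley graph of $G$ for a finite generating set, and put $\|x\|=d(1,x)$. Let $\kappa\colon[0,\infty)\to[1,\infty)$ be increasing, concave and sublinear. As usual, $\log^p$ stands for such a function comparable to it at infinity, for instance $\log^p(t+e^p)$. Concavity gives $\kappa(Ct+C)=O(\kappa(t))$ for each fixed $C$.

Quasi-geodesics in $\Gamma$ are continuous and start at $1$ at time $0$. We write $\beta_r$ for the first point of $\beta$ of norm $r$, and $\beta|_r$ for the part of $\beta$ up to $\beta_r$. Set
\[
\calN_\kappa(\gamma,c)=\{x\in\Gamma : d(x,\gamma)\le c\,\kappa(\|x\|)\}.
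\]
A number is \emph{small compared to $r$} if it is at most $r/(2\kappa(r))$.

\begin{definition}
A quasi-geodesic ray $\gamma$ is \emph{$\kappa$-Morse}, with \emph{gauge} a proper function $m_\gamma(q,Q)$, if for every $r>0$ and every sublinear function $\kappa'$ there is $R$ such that
\[
d(\beta_R,\gamma)\le\kappa'(R)\quad\Longrightarrow\quad
\beta|_r\subset\calN_\kappa(\gamma,m_\gamma(q,Q))
\]
for all $(q,Q)$-quasi-geodesic rays $\beta$ with $m_\gamma(q,Q)$ small compared to $r$.
\end{definition}

The boundary $\pka G$ is the set of $\kappa$-Morse rays modulo the relation $d(\gamma_r,\gamma'_r)=o(r)$. The group $G$ acts on it by homeomorphisms. The union $\Gamma\cup\pka G$ is metrizable and contains $\Gamma$ as a dense subset. A class $[\gamma]$ has a neighbourhood basis $\calU(\gamma,r)$, $r>0$, of which we need only the part in $\Gamma$. A point $x\in\Gamma$ lies in $\calU(\gamma,r)$ if $\|x\|\ge r$ and $\beta|_r\subset\calN_\kappa(\gamma,m_\gamma(q,Q))$ for every $(q,Q)$-quasi-geodesic $\beta$ from $1$ to $x$ with $m_\gamma(q,Q)$ small compared to $r$.

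\subsection{Random walks and Poisson boundaries}\label{pre:walk}
A sample path is a sequence $\omega=(w_n)_{n\ge0}$ with $w_0=1$ and $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. When $G$ acts on a tree $T$, we call $\mu$ \emph{non-elementary} if the semigroup generated by its support contains two loxodromic elements with disjoint fixed sets in $\partial T$. In Theorem~\ref{thm:A}, as in \cite{NQ}, this refers to the Bass--Serre tree.

\begin{theorem}[Linear progress; {\cite{MT}, \cite[Theorem 1.1]{Gou}}]\label{thm:progress}
If $\mu$ is non-elementary and $o\in T$, there is $\epsilon>0$ such that
$\mathbb P\big(d_T(o,w_no)\le\epsilon n\big)\le e^{-\epsilon n}$ for all $n$.
\end{theorem}

Let $\bnd$ be a measurable map from sample paths to a separable metrizable $G$-space $B$, and let $\nu$ be its law. If almost surely
\begin{equation}\label{eq:equiv}
\bnd\big((w_n)_n\big)=w_1\cdot\bnd\big((w_1^{-1}w_{n+1})_n\big),
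\end{equation}
then $(B,\nu)$ is a \emph{$\mu$-boundary}. The \emph{Poisson boundary} is the maximal $\mu$-boundary.

\begin{theorem}[Ray criterion; {\cite[Theorem 5.5]{Kai}}]\label{thm:ray}
Let $\mu$ be a finitely supported probability measure on a finitely generated group $G$, and let $(B,\nu)$ be a $\mu$-boundary. If there are $\nu$-measurable maps $\Pi_n\colon B\to G$ with $d(w_n,\Pi_n(\bnd\omega))=o(n)$ almost surely, then $(B,\nu)$ is the Poisson boundary.
\end{theorem}

\subsection{Hierarchically hyperbolic spaces}\label{pre:hhs}
We state \cite[Definition 1.1]{BHS19} with single-valued projections and a single constant, which is enough for us.

\begin{definition}\label{def:hhs}
A quasi-geodesic space $X$ is a \emph{hierarchically hyperbolic space} (HHS) if there are a constant $E$, a set $\Lambda$, and $E$-hyperbolic spaces $\calC W$ with maps $\pi_W\colon X\to\calC W$, for $W\in\Lambda$, satisfying the following. We write $d_W$ for distance in $\calC W$ and omit $\pi_W$ from its arguments.

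\emph{Projections.} Each $\pi_W$ is $(E,E)$-coarsely Lipschitz with $E$-quasiconvex image.

\emph{Nesting and finite complexity.} There is a partial order $\sqsubseteq$ on $\Lambda$ with a largest element; we write $\sqsubset$ for the strict order. Chains have bounded size, and the largest size is the \emph{complexity}. For $V\sqsubset W$ there are a set $\rho^V_W\subset\calC W$ of diameter at most $E$ and a map $\rho^W_V\colon\calC W\to2^{\calC V}$.

\emph{Orthogonality.} There is a symmetric relation $\perp$, holding only between incomparable elements, such that $V\sqsubseteq W\perp U$ implies $V\perp U$. If $U\sqsubseteq W$ and some $V\sqsubseteq W$ is orthogonal to $U$, then all such $V$ are nested in a single $W'\sqsubset W$.

\emph{Transversality and consistency.} If $U,V$ are neither comparable nor orthogonal, we write $U\pitchfork V$. There are then sets $\rho^U_V\subset\calC V$ and $\rho^V_U\subset\calC U$ of diameter at most $E$. For all $x\in X$,
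\begin{align}
\min\{d_V(x,\rho^U_V),\,d_U(x,\rho^V_U)\}&\le E&&\text{if }U\pitchfork V,\label{eq:c1}\\
\min\{d_W(x,\rho^V_W),\,\diam(\{\pi_Vx\}\cup\rho^W_V(\pi_Wx))\}&\le E&&\text{if }V\sqsubset W.\label{eq:c2}
\end{align}
If $U\sqsubset V$, and either $V\sqsubset W$, or $V\pitchfork W$ and $W\not\perp U$, then
\begin{equation}\label{eq:c3}
d_W(\rho^U_W,\rho^V_W)\le E.
\end{equation}

\emph{Large links.} Given $W$ and $x,y\in X$, let $N=Ed_W(x,y)+E$. There are at most $N$ elements $U_i\sqsubset W$, with $d_W(x,\rho^{U_i}_W)\le N$, such that each $V\sqsubset W$ with $d_V(x,y)\ge E$ is nested in some $U_i$.

\emph{Bounded geodesic image.} If $V\sqsubset W$ and a geodesic $\gamma$ of $\calC W$ misses the $E$-neighbourhood of $\rho^V_W$, then $\diam\rho^W_V(\gamma)\le E$.

\emph{Partial realization.} Given pairwise orthogonal $V_j$ and points $a_j\in\pi_{V_j}(X)$, there is $x\in X$ such that, for all $j$, we have $d_{V_j}(x,a_j)\le E$, and $d_W(x,\rho^{V_j}_W)\le E$ whenever $V_j\sqsubset W$ or $V_j\pitchfork W$.

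\emph{Uniqueness.} For each $k$ there is $\theta$ such that $d(x,y)\le\theta$ whenever $d_V(x,y)\le k$ for all $V$.
\end{definition}

Composing the projections with a quasi-isometry transports such a structure to any quasi-isometric quasi-geodesic space \cite[Proposition 1.10]{BHS19}.

\subsection{CAT(0) admissible groups}\label{pre:adm}
Let $G$ be the fundamental group of a finite graph of groups with at least one edge, and let $T$ be the Bass--Serre tree. In terms of stabilizers in $T$, the group $G$ is \emph{admissible} \cite{CK02} if:
\begin{itemize}
\item[(A1)] each $G_v$ has centre $Z_v\cong\Z$, each $Q_v=G_v/Z_v$ is non-elementary hyperbolic, and each $G_e$ is isomorphic to $\Z^2$;
\item[(A2)] distinct edges at a vertex have non-commensurable stabilizers;
\item[(A3)] for $e=[v,w]$, the groups $Z_v\cap G_e$ and $Z_w\cap G_e$ generate a subgroup of finite index in $G_e$.
\end{itemize}
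If $e$ is an edge at $v$ and $z\in Z_v$, then $e$ and $ze$ have the same stabilizer. So $Z_v\le G_e$ by (A2). The two lemmas below are well known.

\begin{lemma}\label{lem:acyl}
Every segment of three edges in $T$ has trivial pointwise stabilizer.
\end{lemma}

\begin{proof}
Let the edges be $e_1$, $e_2=[v,w]$ and $e_3$. By (A2), the subgroups $G_{e_1}\cap G_{e_2}\supset Z_v$ and $G_{e_2}\cap G_{e_3}\supset Z_w$ of $G_{e_2}\cong\Z^2$ have rank one. By (A3) they meet trivially.
\end{proof}

We call $G$ \emph{CAT(0) admissible} if it also acts geometrically on a proper CAT(0) space $Y$. We then have the following structure \cite[Section 3.2]{CK02}. The minimal set of $Z_v$ is a convex subset $B_v=H_v\times\R$ of $Y$, the \emph{block} of $v$. Its \emph{fibres} $\{x\}\times\R$ are the axes of $Z_v$. The group $G_v$ acts cocompactly on $B_v$, and $Q_v$ acts geometrically on $H_v$. Thus the spaces $H_v$ are CAT(0) and uniformly hyperbolic.

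The flat torus theorem lets us choose, equivariantly, a flat plane $F_e\subset B_v\cap B_w$ for each edge $e=[v,w]$, on which $G_e$ acts as a lattice of translations. In $B_v$ it has the form $\ell_{vw}\times\R$ for a geodesic line $\ell_{vw}\subset H_v$, called a \emph{boundary line}. By (A3), the fibres of $B_v$ and of $B_w$ are not parallel in $F_e$.

In a $\delta$-hyperbolic CAT(0) space, the nearest-point projection $x\mapsto\bar x$ to a line $\ell$ is $1$-Lipschitz. Moreover, there is $R_0=R_0(\delta)$ such that
\begin{equation}\label{eq:hyp}
\text{if $y\in\ell$ or $d(\bar x,\bar y)>R_0$, then $[x,y]$ passes within $R_0$ of $\bar x$ and of $\bar y$.}
\end{equation}

\begin{lemma}\label{lem:bp}
For distinct neighbours $u,w$ of $v$, the projection of $\ell_{vu}$ to $\ell_{vw}$ has uniformly bounded diameter.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} we need only consider lines at distance at most $R_0$. Such pairs fall into finitely many $G$-orbits, because $T/G$ is finite, $Q_v$ acts properly on $H_v$, and each edge group acts cocompactly on its line. So it suffices to treat one pair. If the projection were unbounded, then by \eqref{eq:hyp} the lines would share an endpoint at infinity. In a hyperbolic group, two infinite cyclic subgroups with a common fixed point at infinity are commensurable. Hence $G_{[v,u]}/Z_v$ and $G_{[v,w]}/Z_v$ would be commensurable, contradicting (A2).
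\end{proof}

\section{CAT(0) admissible groups are HHS}\label{sec:hhs}

\begin{definition}\label{def:flip}
Let $T$ be a tree and $D\ge1$. Suppose we are given, for each vertex $v$, a $D$-hyperbolic CAT(0) space $H_v$, and for each neighbour $w$ of $v$, a geodesic line $\ell_{vw}\colon\R\to H_v$ of constant speed in $[1/D,D]$. Let $p_{vw}(x)\in\R$ be the parameter of the point of $\ell_{vw}$ nearest to $x\in H_v$. Assume that
\begin{equation}\label{eq:bp}
\diam p_{vw}(\ell_{vu})\le D\qquad\text{for }u\ne w.
\end{equation}
Put $B_v=H_v\times\R$, and for $s,t\in\R$ call the points
\[
(\ell_{vw}(s),t)\in B_v\qquad\text{and}\qquad(\ell_{wv}(t),s)\in B_w
\]
\emph{twins}. Joining each pair of twins by a unit interval gives a length space. Its subspace $X=\bigsqcup_vB_v$ is called a \emph{flip space}.
\end{definition}

Part (1) of Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B} and the next proposition. We prove them in that order.

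\begin{proposition}\label{prop:hhs}
A flip space over a tree with at least one edge is an HHS of complexity $3$.
\end{proposition}

\subsection{Reduction to a flip space}
We need a Lipschitz function with a prescribed slope on each boundary line. We get it by comparing ordinary distance with a distance in which one direction along each line is cheaper than the other. This device is adapted from the counting functions of Epstein and Fujiwara \cite{EF}.

\begin{lemma}\label{lem:slopes}
Let $(\ell_i)$ be unit-speed lines in a $\delta$-hyperbolic CAT(0) space $H$, with nearest-point parameters $p_i\colon H\to\R$. Suppose that $\diam p_i(\ell_j)\le D$ for $i\ne j$, and let $|\sigma_i|\le\frac12$. Then there are a $3$-Lipschitz function $f\colon H\to\R$ and numbers $b_i$ such that
\[
f(\ell_i(s))=\sigma_is+b_i+O(1)\qquad\text{for all $i$ and $s$},
\]
where the error is bounded in terms of $\delta$ and $D$.
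\end{lemma}

\begin{proof}
The function $N_i(s)=|s|+\sigma_is$ is subadditive and lies between $|s|/2$ and $2|s|$. A \emph{route} is a finite concatenation of pieces of two kinds. A \emph{walk} is any geodesic segment, and costs twice its length. A \emph{ride} runs along some $\ell_i$ from $\ell_i(s)$ to $\ell_i(t)$, and costs $N_i(t-s)+2D$. Let $c(x,y)$ be the infimal cost of a route from $x$ to $y$. Fix $o\in H$ and set
\[
f(x)=c(o,x)-d(o,x).
\]
Since $c$ satisfies the triangle inequality and $c\le2d$, the function $f$ is $3$-Lipschitz.

Fix $i$. Any piece from $x$ to $y$ costs at least $N_i(p_i(y)-p_i(x))$. For a walk this holds because $p_i$ is $1$-Lipschitz, and for a ride along another line it holds because of the term $2D$. By subadditivity,
\begin{equation}\label{eq:ride}
N_i(t-s)\le c(\ell_i(s),\ell_i(t))\le N_i(t-s)+2D.
\end{equation}

Now take a route from $o$ to $y=\ell_i(s)$ of cost at most $c(o,y)+1$. Cutting a piece in two adds at most $2D$ to the cost, and a route costs at least half its length. If a subpath of length $a$ joins $x$ to $x'$, then replacing it by a walk shows that
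\[
a/2\le2d(x,x')+4D+1.
\]
So the route is a uniform quasi-geodesic. By the Morse lemma and \eqref{eq:hyp}, it passes uniformly close to $z=\ell_i(s_0)$, where $s_0=p_i(o)$. Cutting it there gives $c(o,y)=c(o,z)+c(z,y)+O(1)$. Also $d(o,y)=d(o,z)+|s-s_0|+O(1)$ by \eqref{eq:hyp}. Subtracting and using \eqref{eq:ride}, we get $f(y)=f(z)+\sigma_i(s-s_0)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_0$ be the disjoint union of the blocks $B_v\subset Y$, metrized by joining the two copies of each point of each plane $F_e$ by a unit interval. The action of $G$ on $X_0$ is cobounded. It is metrically proper, since the natural map $X_0\to Y$ is equivariant and $1$-Lipschitz. By the \v{S}varc--Milnor lemma, $G$ is quasi-isometric to $X_0$.

Let $t_v\colon B_v\to\R$ be the second coordinate. Parametrize the boundary lines with constant speed, and regard $p_{vw}$ as a function on $B_v$. On $F_e$, where $e=[v,w]$, the functions $p_{vw}$ and $p_{wv}$ are affine, and their level sets are the fibres of $B_v$ and $B_w$ respectively. So they are affine coordinates on $F_e$. Choose the speed and orientation of each $\ell_{wv}$ so that $p_{wv}$ grows at the same rate as $t_v$ along the fibres of $B_v$ in $F_e$. Then, for some number $\sigma_{vw}$,
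\[
t_v=p_{wv}+\sigma_{vw}\,p_{vw}+\text{constant}\qquad\text{on }F_e.
\]
As $T/G$ is finite, the speeds and the numbers $|\sigma_{vw}|$ take finitely many values.

By Lemma~\ref{lem:bp} we may apply Lemma~\ref{lem:slopes} in each $H_v$. After multiplying by a fixed constant, it gives uniformly Lipschitz functions $f_v\colon H_v\to\R$ such that $f_v(\ell_{vw}(s))-\sigma_{vw}s$ is uniformly close to a constant for each $w$. Thus $t_v-f_v=p_{wv}+b_{vw}+O(1)$ on $F_e$ for some $b_{vw}$. Keeping the functions $f_v$ fixed, shift the parameter of each $\ell_{wv}$ to absorb $b_{vw}$. Now
\begin{equation}\label{eq:level}
t_v-f_v=p_{wv}+O(1)\qquad\text{on }F_{[v,w]},
\end{equation}
uniformly over all ordered pairs of adjacent vertices.

By Lemma~\ref{lem:bp}, these parametrized lines define a flip space $X$. Let $\Phi\colon X_0\to X$ be the bijection given on $B_v$ by $(x,t)\mapsto(x,t-f_v(x))$. It is uniformly bi-Lipschitz for the product metrics of the blocks. Consider the point of $F_e$ with $(p_{vw},p_{wv})=(s,t)$. By \eqref{eq:level}, its two copies are sent to
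\[
(\ell_{vw}(s),t+O(1))\in B_v\qquad\text{and}\qquad(\ell_{wv}(t),s+O(1))\in B_w.
\]
These are uniformly close to a pair of twins, and every pair of twins arises in this way. So both $\Phi$ and $\Phi^{-1}$ send the ends of each joining interval to points a uniformly bounded distance apart. Hence $\Phi$ is bi-Lipschitz.
\end{proof}

\subsection{Constructing an index set}
For the rest of this section $X$ is a flip space, and a constant is \emph{uniform} if it depends only on $D$.

\subsubsection{Coned-off spaces}
Let $\hH_v$ be the graph with vertex set $H_v$ and the following edges. Two points at distance at most $1$ are joined by a \emph{short edge}. For each neighbour $w$ of $v$, any two points of $\ell_{vw}$ are joined by a \emph{$w$-edge}. By \eqref{eq:bp}, an edge that is not a $w$-edge changes $p_{vw}$ by at most $D$.

We use the following standard fact \cite[Proposition 2.6]{KR}. Take a hyperbolic graph and a family of uniformly quasiconvex subgraphs, and join any two vertices of the same subgraph by a new edge. Then the new graph is hyperbolic, and old and new geodesics with the same endpoints are Hausdorff close in it, with constants depending only on those of hyperbolicity and quasiconvexity. Applied to the graph of short edges, this shows that $\hH_v$ is uniformly hyperbolic, and that each segment $[x,y]\subset H_v$ stays uniformly close in $\hH_v$ to every $\hH_v$-geodesic from $x$ to $y$. We deduce a form of Farb's bounded coset penetration \cite{Farb}.

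\begin{lemma}\label{lem:cone}
There is a uniform $K\ge1$ such that $p_{vw}$ varies by at most $K$ along any geodesic edge path of $\hH_v$ that has no $w$-edge.
\end{lemma}

\begin{proof}
If $|p_{vw}(x)-p_{vw}(y)|>DR_0$, then $[x,y]$ passes within $R_0$ of $\ell_{vw}$ by \eqref{eq:hyp}. So every $\hH_v$-geodesic from $x$ to $y$ has a vertex within a uniform distance $R_1$ of $\ell_{vw}$ in $\hH_v$. On the given geodesic, all vertices within $R_1$ of $\ell_{vw}$ lie in a subpath of at most $2R_1+1$ edges. Hence $p_{vw}$ varies by at most $DR_0$ on the vertices before this subpath, and likewise on those after it. At most $2R_1+3$ edges remain, and each changes $p_{vw}$ by at most $D$.
\end{proof}

\subsubsection{The index set}
For each vertex $v$ let $\calR_v$ be a copy of $\R$. Put
\[
\Lambda=\{T\}\cup\{\hH_v\}_v\cup\{\calR_v\}_v,
\]
where each element serves as its own hyperbolic space. Everything is nested in $T$. The other nesting and orthogonality relations are, for adjacent $v$ and $w$,
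\[
\calR_w\sqsubset\hH_v,\qquad\calR_v\perp\hH_v,\qquad\calR_v\perp\calR_w.
\]
We say that $\hH_v$ and $\calR_v$ are \emph{based at $v$}. Their \emph{supports} are subtrees of $T$: the support $\Sigma(\hH_v)$ is $\{v\}$, and $\Sigma(\calR_v)$ is the closed ball of radius $1$ about $v$.

\subsubsection{Coordinates}
For $x\in B_u$ put $\pi_T(x)=u$. We define a point
\[
g_v(x)=(\pi_v(x),h_v(x))\in H_v\times\R=B_v
\]
for every vertex $v$, by induction on $d_T(u,v)$. Set $g_u(x)=x$. If $v\ne u$ and $w$ is the neighbour of $v$ in the direction of $u$, set
\begin{equation}\label{eq:rec}
\pi_v(x)=\ell_{vw}(h_w(x)),\qquad h_v(x)=p_{wv}(\pi_w(x)).
\end{equation}
In words, we project $g_w(x)$ to the gluing plane and pass to its twin. The projections to $\hH_v$ and $\calR_v$ are $\pi_v$ and $h_v$.

\begin{lemma}\label{lem:coord}
The following hold.
\begin{enumerate}
\item If $v$ and $w$ are adjacent, then $h_w=p_{vw}\circ\pi_v$ on all of $X$.
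\item Twins have the same image under every $g_v$.
\item If $V\ne T$ and $[\pi_T(x),\pi_T(y)]$ misses $\Sigma(V)$, then $d_V(x,y)\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w$ is closer than $v$ to $\pi_T(x)$, apply $p_{vw}$ to the first equation of \eqref{eq:rec}. Otherwise use the second equation with $v$ and $w$ exchanged.

(2) If $x\in B_u$ and $x'\in B_{u'}$ are twins, then \eqref{eq:rec} gives $g_{u'}(x)=x'$ and $g_u(x')=x$. At all other vertices the two recursions are the same.

(3) If $V=\hH_v$, the geodesics from $v$ to $\pi_T(x)$ and $\pi_T(y)$ start with the same edge $[v,w]$. So $\pi_v(x)$ and $\pi_v(y)$ lie on $\ell_{vw}$, which has diameter $1$ in $\hH_v$. If $V=\calR_v$, these geodesics start with the same three vertices $v,w,w'$. So $h_v(x)$ and $h_v(y)$ lie in $p_{wv}(\ell_{ww'})$, and \eqref{eq:bp} applies.
\end{proof}

If $U$ is based at $u$, and $U\sqsubset V$ or $U\pitchfork V$, define
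\[
\rho^U_V=\pi_V(B_u).
\]
Here either $V=T$ or $u\notin\Sigma(V)$, so $\diam\rho^U_V\le D$ by Lemma~\ref{lem:coord}(3). For example, $\rho^{\calR_w}_{\hH_v}=\ell_{vw}$ for adjacent $v,w$. The downward maps are given on vertices by
\[
\rho^T_V(u)=\pi_V(B_u),\qquad\rho^{\hH_v}_{\calR_w}=p_{vw}.
\]
On the interior of an edge they take their value at one of its endpoints.

\subsection{Verifying the HHS axioms}
We now prove Proposition~\ref{prop:hhs}. Each axiom will hold for every sufficiently large uniform $E$.

\subsubsection{Projections}
The map $\pi_T$ is $1$-Lipschitz. For $V\ne T$, the map $\pi_V$ is $(D,D)$-coarsely Lipschitz on each block $B_u$. This follows from the definition if $u\in\Sigma(V)$, and from Lemma~\ref{lem:coord}(3) otherwise. Moreover $\pi_V$ agrees on twins, and a path of length $L$ changes block at most $L$ times. So $\pi_V$ is $(2D,D)$-coarsely Lipschitz on $X$. Every projection has $1$-dense image.

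\subsubsection{Nesting, finite complexity and orthogonality}
The longest chains are $\calR_w\sqsubset\hH_v\sqsubset T$, so the complexity is $3$. The elements orthogonal to $\calR_v$ are exactly those nested in $\hH_v$, and the only element orthogonal to $\hH_v$ is $\calR_v$. No two elements nested in the same $W\ne T$ are orthogonal. These observations give the orthogonality axiom.

\subsubsection{Transversality and consistency}
Let $U\pitchfork V$ be based at $u$ and $v$. If their supports are disjoint, some edge of $T$ separates them. By symmetry, assume that $\pi_T(x)$ is on the side of $u$. Then $[\pi_T(x),u]$ misses $\Sigma(V)$, so $d_V(x,\rho^U_V)\le D$ by Lemma~\ref{lem:coord}(3).

If the supports meet, then $U=\calR_u$ and $V=\calR_v$, where $u$ and $v$ have a common neighbour $w$. A shortest path in $\hH_w$ from $\pi_w(x)$ to $\ell_{wu}\cup\ell_{wv}$ has no $u$-edge and no $v$-edge. By symmetry, assume that it ends on $\ell_{wu}$. By Lemma~\ref{lem:cone}, $h_v(x)=p_{wv}(\pi_w(x))$ is within $K$ of $p_{wv}(\ell_{wu})=\rho^U_V$. This proves \eqref{eq:c1}.

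For $W=\hH_v$, the second term in \eqref{eq:c2} vanishes by Lemma~\ref{lem:coord}(1). For $W=T$, either the first term is at most $1$, or the second is at most $D$ by Lemma~\ref{lem:coord}(3). In \eqref{eq:c3}, the elements $U$ and $V$ are based at adjacent vertices. Their blocks are at distance $1$, so the bound holds because $\pi_W$ is coarsely Lipschitz.

\subsubsection{Large links}
For $W=T$, take the $U_i$ to be the elements based at vertices of $[\pi_T(x),\pi_T(y)]$. If $V\ne T$ and $d_V(x,y)>D$, then $\Sigma(V)$ contains such a vertex $u$, so $V=\calR_u$ or $V\sqsubseteq\hH_u$. For $W=\hH_v$, choose a geodesic from $\pi_v(x)$ to $\pi_v(y)$, and take those $\calR_w$ for which it has a $w$-edge. For every other neighbour $w$, Lemmas~\ref{lem:cone} and~\ref{lem:coord}(1) give $|h_w(x)-h_w(y)|\le K$. In both cases we have taken at most $2d_W(x,y)+2$ elements, and each $\rho^{U_i}_W$ meets the geodesic. Nothing is properly nested in $\calR_v$.

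\subsubsection{Bounded geodesic image}
Let $\gamma$ be a geodesic at distance more than $2$ from $\rho^V_W$. If $W=T$, the edges meeting $\gamma$ form a subtree disjoint from $\Sigma(V)$, so $\diam\rho^T_V(\gamma)\le D$ by Lemma~\ref{lem:coord}(3). If $W=\hH_v$ and $V=\calR_w$, then $\gamma$ meets no $w$-edge. Lemma~\ref{lem:cone} gives the bound $K+2D$, allowing for partial edges at the two ends.

\subsubsection{Partial realization}
For the family $\{T\}$, take any point in the block of the prescribed vertex. Any other pairwise orthogonal family is contained in some $\{\hH_v,\calR_v\}$, or equals $\{\calR_v,\calR_w\}$ with $v,w$ adjacent. In the first case take $x\in B_v$ with the prescribed coordinates. In the second, given $t\in\calR_v$ and $s\in\calR_w$, take $x=(\ell_{vw}(s),t)\in B_v$; then $h_v(x)=t$ and $h_w(x)=s$. In each case, if $V_j$ is based at $u$, then $x$ is within $1$ of $B_u$. So $\pi_W(x)$ is uniformly close to $\pi_W(B_u)=\rho^{V_j}_W$.

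\subsubsection{Uniqueness}
Suppose that $d_V(x,y)\le k$ for all $V$. A geodesic of $\hH_v$ from $\pi_v(x)$ to $\pi_v(y)$ has at most $k$ edges, and at most one $w$-edge for each $w$. Apply Lemma~\ref{lem:cone} before and after a $w$-edge. Since $|h_w(x)-h_w(y)|\le k$, the ends of that edge are at most $D(k+2K)$ apart in $H_v$. Hence, for every $v$,
\[
d(g_v(x),g_v(y))\le kD(k+2K)+k.
\]
Let $v_0,\dots,v_n$ be the geodesic from $\pi_T(x)$ to $\pi_T(y)$, so $n\le k$. For $v=v_i$ and $w=v_{i+1}$, the recursion \eqref{eq:rec} gives
\[
g_v(y)=\big(\ell_{vw}(h_w(y)),h_v(y)\big),\qquad
g_w(x)=\big(\ell_{wv}(h_v(x)),h_w(x)\big).
\]
The twin of the first point in $B_w$ is within $Dk+k$ of the second. So all steps of
\[
x=g_{v_0}(x),\ g_{v_0}(y),\ g_{v_1}(x),\ g_{v_1}(y),\ \dots,\ g_{v_n}(y)=y
\]
are bounded in terms of $k$, and so is $d(x,y)$.

This proves Proposition~\ref{prop:hhs}, and with it part (1) of Theorem~\ref{thm:A}.\qed

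\section{Poisson boundaries of groups acting on trees}\label{sec:poisson}

In this section $G$, $T$, $k$, $\mu$ and $\kappa$ are as in Theorem~\ref{thm:C}. Nothing from Section~\ref{sec:hhs} is used. Let $\tau\colon\Gamma\to T$ be an equivariant Lipschitz map that sends $1$ to a vertex and each edge linearly to a geodesic. We write $|\alpha|$ for the length of a path $\alpha$.

\subsection{Paths that cross the same segment}

\begin{lemma}\label{lem:pigeon}
For every $L$ there is $D_0(L)$ with the following property. Let $\alpha,\alpha'$ be paths in $\Gamma$ such that $\tau(\alpha)\cap\tau(\alpha')$ contains a segment of length $\Delta\ge2k+4$. If $|\alpha|+|\alpha'|\le L\Delta$, then $d(\alpha,\alpha')\le D_0(L)$.
\end{lemma}

\begin{proof}
The segment contains consecutive segments $I_1,\dots,I_N$ of $k$ edges each, with $N\ge\Delta/2k$. Pass to a subpath of $\alpha$, reversed if necessary, whose image runs from the start of $I_1$ to the end of $I_N$. Cut it at the first times its image reaches the endpoints of the $I_i$. Since $T$ is a tree, this gives consecutive subpaths $\alpha_i$ with $I_i\subset\tau(\alpha_i)$. Do the same for $\alpha'$. For some $i$ we have $|\alpha_i|+|\alpha_i'|\le2kL$.

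Choose $g,g'\in G$ within $1$ of $\alpha_i,\alpha_i'$ respectively. The image under $\tau$ of the ball of radius $2kL+1$ about $1$ lies in a finite subtree, which contains both $g^{-1}I_i$ and $g'^{-1}I_i$. So $g^{-1}g'$ carries one segment of $k$ edges in this subtree to another. These segments have finite stabilizers, so $g^{-1}g'$ lies in a finite set depending only on $L$.
\end{proof}

\subsection{Steady sequences}
A sequence $(w_n)_{n\ge0}$ in $G$ with $w_0=1$ is \emph{steady} if there is $A\ge1$ such that $d(w_n,w_{n+1})\le A$ for all $n$, and
\begin{equation}\label{eq:steady}
d_T(\tau(w_m),\tau(w_n))\ge\frac{n-m}{A}\qquad\text{whenever }n-m\ge A\kappa(m).
\end{equation}
Fix such a sequence. Enlarge $A$ so that $\tau$ is $A$-Lipschitz, and put $\eta=1/(4A^2)$. Taking $m=0$ gives
\begin{equation}\label{eq:norm}
n/A^2\le\|w_n\|\le An\qquad\text{for }n\ge A\kappa(0).
\end{equation}

\begin{lemma}\label{lem:track}
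For every $q\ge1$ there is $C_q$ with the following property. Let $N\ge C_q$, and let $\beta$ be a $(q,q)$-quasi-geodesic segment or ray from $1$ with $d(w_N,\beta)\le\eta N/2$. Then:
\begin{enumerate}
\item $d(w_n,\beta)\le C_q\kappa(n)$ for all $n\le N/2$;
\item if $x=\beta(t)$ with $t\le N/C_q$, then $d(x,w_n)\le C_q\kappa(\|x\|)$ for some $n\le C_q(\|x\|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants below are independent of $\beta$ and $N$. Sampling $\beta$ at unit time intervals and interpolating by geodesics, we find $q'=q'(q)$ such that any $x,y\in\beta$ are joined by a path of length at most $q'(d(x,y)+1)$ in the $q'$-neighbourhood of $\beta$.

\begin{claim*}
There are $M$ and $D_1$ such that, if $n-m\ge M\kappa(m)$ and both $w_m$ and $w_n$ are within $\eta(n-m)$ of $\beta$, then $d(w_j,\beta)\le D_1$ for some $m<j<n$.
\end{claim*}

Take $M\ge\max\{A/\eta,\,2A(2k+4)\}$. Let $\alpha$ be a path as above between points of $\beta$ nearest to $w_m$ and $w_n$. Let $\alpha'$ be a piecewise geodesic through $w_{m+1},\dots,w_{n-1}$. Both paths start within $\eta(n-m)$ of $w_m$ and end within $\eta(n-m)$ of $w_n$. So both of their images contain the segment $[\tau(w_m),\tau(w_n)]$ shortened by $(n-m)/4A$ at each end. By \eqref{eq:steady}, the shortened segment has length at least $(n-m)/2A\ge2k+4$. Also
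\[
|\alpha|+|\alpha'|\le\big(q'(A+2)+A\big)(n-m).
\]
Lemma~\ref{lem:pigeon} applies with $L=2A(q'(A+2)+A)$, and proves the claim with $D_1=D_0(L)+A+q'$.

Enlarge $M$ so that $\eta M\ge D_1$, and take $N$ so large that $M\kappa(N)\le N/2$. Let $0=n_0<\dots<n_l$ be all the indices $j<N$ with $d(w_j,\beta)\le D_1$. Then
\[
n_{i+1}-n_i<M\kappa(n_i)\quad\text{for }i<l,\qquad\text{and}\qquad n_l>N/2.
\]
Indeed, otherwise the claim, applied to $(n_i,n_{i+1})$ or to $(n_l,N)$, would produce an index missing from the list. Hence $d(w_n,\beta)\le D_1+AM\kappa(n)$ for $n\le N/2$, which is (1).

For (2), choose times $t_i$ with $t_0=0$ and $d(\beta(t_i),w_{n_i})\le D_1$. Since $\beta$ is a quasi-geodesic, $t+1$ is comparable to $\|\beta(t)\|+1$. By \eqref{eq:norm}, $t_i+1$ is therefore comparable to $n_i+1$. In particular $t_l>N/C_q$, if $C_q$ is large and $N\ge C_q$. Given $x=\beta(t)$ with $t<t_l$, pick $i$ with $t_i\le t<t_{i+1}$. Then $n_i=O(\|x\|+1)$ and
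\[
t_{i+1}-t_i=O\big(d(w_{n_i},w_{n_{i+1}})+1\big)=O(\kappa(n_i)).
\]
So $d(x,w_{n_i})=O(\kappa(n_i))=O(\kappa(\|x\|))$.
\end{proof}

\subsection{Convergence to the $\kappa$-Morse boundary}

\begin{proposition}\label{prop:morse}
For every steady sequence $(w_n)$ there is a $\kappa$-Morse geodesic ray $\gamma$ such that $d(w_n,\gamma)=O(\kappa(n))$ and $w_n\to[\gamma]$ in $\Gamma\cup\pka G$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a subsequential limit of geodesics $[1,w_N]$. Lemma~\ref{lem:track}(1), applied to these geodesics, gives $d(w_n,\gamma)\le C_1\kappa(n)$ for all $n$. Combining this with Lemma~\ref{lem:track}(2), we obtain for each integer $q\ge1$ a constant $c_q\ge q$ with the following property.
\begin{itemize}
\item[$(*)$] If $N$ is large enough in terms of $q$ and $r$, then every $(q,q)$-quasi-geodesic $\beta$ from $1$ with $d(w_N,\beta)\le\eta N/2$ satisfies $\beta|_r\subset\calN_\kappa(\gamma,c_q)$.
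\end{itemize}
Put $m_\gamma(q,Q)=c_{\lceil\max\{q,Q\}\rceil}$, and fix $r$. Only finitely many $c_q$ are small compared to $r$, so one threshold for $N$ in $(*)$ serves for all of them.

We check that $m_\gamma$ is a Morse gauge. Since $d(w_N,\gamma)=o(N)$, Lemma~\ref{lem:track}(2) applies to $\gamma$ itself for all large $N$. So every $x\in\gamma$ is within $C_1\kappa(\|x\|)$ of some $w_n$. Suppose that $d(\beta_R,\gamma)\le\kappa'(R)$ with $\kappa'$ sublinear. A point of $\gamma$ nearest to $\beta_R$ has norm at most $2R$, so for some $N$
\[
d(\beta_R,w_N)\le\kappa'(R)+C_1\kappa(2R).
\]
For large $R$ the right side is at most $\eta R/4A$. Then $AN\ge\|w_N\|\ge R/2$. Hence $N\ge R/2A$ and $d(w_N,\beta)\le\eta N/2$, so $(*)$ applies once $R$ is large enough, independently of $\beta$. Thus $\gamma$ is $\kappa$-Morse with gauge $m_\gamma$.

Finally, applying $(*)$ to quasi-geodesics that end at $w_N$ shows that $w_N\in\calU(\gamma,r)$ for all large $N$.
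\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show that almost every sample path is steady. Its steps are bounded because $\mu$ has finite support. Let $\epsilon$ be given by Theorem~\ref{thm:progress} for $o=\tau(1)$. Call a pair $(m,j)$ \emph{bad} if
\[
j\ge\frac2\epsilon\log(m+2)\qquad\text{and}\qquad d_T(\tau(w_m),\tau(w_{m+j}))\le\epsilon j.
\]
Since $w_m^{-1}w_{m+j}$ has the law of $w_j$, the expected number of bad pairs is at most
\[
\sum_{m\ge0}\ \sum_{j\ge(2/\epsilon)\log(m+2)}e^{-\epsilon j}
\le\frac1{1-e^{-\epsilon}}\sum_{m\ge0}\frac1{(m+2)^2}<\infty.
\]
So almost surely there are finitely many. Then \eqref{eq:steady} holds as soon as $A\ge1/\epsilon$, $A\kappa(m)\ge(2/\epsilon)\log(m+2)$ for all $m$, and $A>j$ for every bad pair $(m,j)$.

By Kingman's subadditive ergodic theorem, $\|w_n\|/n$ converges almost surely to a constant $\lambda$, and $\lambda>0$ by \eqref{eq:norm}. Let $\Omega_0$ be the conull Borel set of steady paths with $\|w_n\|/n\to\lambda$. By Proposition~\ref{prop:morse}, each $\omega\in\Omega_0$ converges to a point $\bnd(\omega)=[\gamma_\omega]$ of $\pka G$. The map $\bnd$ is Borel, being a pointwise limit of Borel maps to a metrizable space. Since $\gamma_\omega$ is a geodesic and $d(w_n,\gamma_\omega)=o(n)$, we have
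\begin{equation}\label{eq:ray}
d(w_n,\gamma_\omega(\lambda n))=o(n).
\end{equation}
Almost surely $\omega'=(w_1^{-1}w_{n+1})_n$ also lies in $\Omega_0$. Then \eqref{eq:ray} gives $d(\gamma_\omega(t),w_1\gamma_{\omega'}(t))=o(t)$, which implies \eqref{eq:equiv}. So $(\pka G,\nu)$ is a $\mu$-boundary, where $\nu$ is the law of $\bnd$.

We finish with the ray criterion, as Gekhtman, Qing, Rafi and Tiozzo do for \cite[Theorem B]{QRT}. (That statement assumes that the semigroup generated by the support of $\mu$ is a group, which we do not.) The set $\Omega_0$ is standard Borel and $\pka G$ is separable and metrizable. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kec}, the map $\bnd$ therefore has a universally measurable section $s\colon\bnd(\Omega_0)\to\Omega_0$. Let $\Pi_n(b)$ be the $n$th term of $s(b)$. For $\omega\in\Omega_0$, the paths $\omega$ and $s(\bnd\omega)$ have equivalent geodesic rays. So \eqref{eq:ray} gives $d(w_n,\Pi_n(\bnd\omega))=o(n)$. By Theorem~\ref{thm:ray}, $(\pka G,\nu)$ is the Poisson boundary.
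\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) was proved in Section~\ref{sec:hhs}. By Lemma~\ref{lem:acyl}, Theorem~\ref{thm:C} applies to the Bass--Serre tree with $k=3$. This gives part (2), and indeed gives it with $\kappa=\log^p$ for every $p\ge1$.
\end{proof}

\end{document}
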